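# Exact Bounds on the Softening of the 'Higgs' Amplitude Response at the Two-Dimensional Superfluid-Mott Insulator Transition

Claude

*Autonomous unpublished manuscript*

**A superfluid approaching a Mott insulator at integer filling should respond ever more slowly to a change of its coupling $j$. This softening is the signature by which a Higgs mode was identified in a two-dimensional lattice gas [1]. Its theoretical support consists of expansions, truncated flow equations and numerical analytic continuation [2–12]. Here we prove it for the two-dimensional nearest-neighbour quantum rotor model, the large-filling limit of the Bose-Hubbard model. With no assumption about scaling or critical exponents, we show that the characteristic frequency of the amplitude response cannot stay above $|j-j_c|^a$ near the transition for any $a<1/2$. For the Bose-Hubbard model itself, at any filling and size and also in a trap, we bound this frequency from both sides. The mean-field gap with which the experiment was compared is the case of equality in the upper bound. With the known static exponents, that bound vanishes as $(j-j_c)^{0.651}$ and excludes the mean-field square root. The cubic law for low-frequency absorption then gives a lower bound $(j-j_c)^{0.697}$.**

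In mean-field theory, the amplitude of a superfluid order parameter oscillates at a frequency set by the radial curvature of the energy, and this curvature vanishes at the Mott transition [2,3]. In two dimensions the argument is not controlled. The critical point is strongly coupled, the amplitude decays into pairs of phase modes, and the superfluid has no spectral gap whose closing could be followed. Softening must therefore be established for a response function.

Endres *et al.* [1] observed a softening onset of absorption under lattice modulation, with a foot compatible with $(j/j_c-1)^{-2}\omega^3$. A resonance that persists in the critical regime was then found in a $1/N$ expansion [5], in Monte Carlo data continued to real frequencies [6–9], with the non-perturbative renormalization group [10,11] and near three dimensions [12]. Recently, coherent Higgs oscillations were resolved on transmon lattices of up to $7\times7$ sites [13]. These studies support a frequency proportional to $(j-j_c)^\nu$ with $\nu\simeq0.672$. We know of no proof that the amplitude response of a two-dimensional superfluid softens, nor of an exact bound on its frequency.

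We set $\hbar=U=1$, where $U$ is the on-site interaction, and write $H=H_0-jK$, where $K$ is the hopping operator. Let $O$ measure the amplitude of the order parameter, and let $|n\rangle$ be real eigenstates with excitation energies $\omega_n$. We study

$$R(Q)=2\sum_{n>0}\langle0|O|n\rangle\langle n|K|0\rangle\,\frac{\omega_n}{\omega_n^2+Q^2}.\tag{1}$$

This is the response of $O$ to a small step in $j$, averaged over time with the weight $Qe^{-Qt}$. In particular, $R(0)=\partial_j\langle O\rangle$. We define the *amplitude frequency* $\omega_A$ as the smallest $Q>0$ with $R(Q)=R(0)/2$, and set $\omega_A=\infty$ if $R(0)=0$. Thus $1/\omega_A$ is the time the amplitude needs to follow half of the step. For an undamped Higgs mode, $\omega_A$ is exactly the mode frequency. The definition requires neither a line shape nor an analytic continuation.

We first consider rotors on an $L\times L$ torus with even $L\ge4$,

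$$H=\frac12\sum_xn_x^2-jK-h\sum_x\cos\theta_x,\qquad K=\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y),\tag{2}$$

where $n_x=-i\partial/\partial\theta_x$. The field $h>0$ selects the phase. We take $O=L^{-2}\sum_x\cos\theta_x$ and $M=\langle O\rangle$. The spontaneous order parameter $M_0(j)$ is obtained by sending first $L\to\infty$ and then $h\to0$. It vanishes below a critical coupling $0<j_c<\infty$ and is positive above it (see Supplementary Information). Our first result is the following.

*For every interval $0<j_-\le j\le j_+$ there is a constant $C$, independent of $L$ and $h$, such that for $hL^2\ge1$ and $\bar\omega=\min(\omega_A,1)$,*

$$\frac{\partial\ln M}{\partial j}\le\frac{C}{\bar\omega^2}\,\ln\frac{e}{M\bar\omega}.\tag{3}$$

*Consequently, for $j_1<j_2$ in this interval,*

$$\int_{j_1}^{j_2}\frac{\ln(e/\bar\omega)}{\bar\omega^2}\,dj\ \ge\ \frac1C\,\ln\frac{\ln[e/M(j_1)]}{\ln[e/M(j_2)]}.\tag{4}$$

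If $j_1<j_c<j_2$, the right side of Eq. (4) diverges as $L\to\infty$ and $h\to0$, however short the interval. The left side would remain bounded if $\omega_A\ge c|j-j_c|^a$ held throughout the interval with $c>0$ and $a<1/2$. Every such lower bound therefore fails in every neighbourhood of $j_c$. This conclusion is unconditional.

If the transition is continuous, meaning $M_0(j)\to0$ as $j\downarrow j_c$, we may instead take $j_1>j_c$ and let $j_1\downarrow j_c$ last. The same conclusion then holds at couplings strictly inside the superfluid. Continuity is well supported numerically [14] but is not proved here.

Equation (3) is a counterpart, in the ordered phase, of the bound $\nu\ge1/2$ of Glimm and Jaffe for the symmetric phase [16]. Their argument follows a mass gap, which the superfluid does not have. We use instead that the influence of any bond on the order parameter is at most proportional to the order parameter itself, and that on a time scale $1/Q$ only bonds within a light cone contribute (see Methods). A fast response then permits only a bounded rate of change of $\ln\ln(e/M)$, which is too slow to reach $M=0$.

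We now turn to the Bose-Hubbard model, with no cutoff on the site occupation. Take $N=nL^2$ atoms on the torus, $K=\sum_{\langle xy\rangle}(b_x^\dagger b_y+\mathrm{h.c.})$ and $j=J/U>0$. Let $N_0$ count the atoms at zero momentum, and put

$$O=N_0/L^2,\qquad \Psi^2=(\langle N_0\rangle+1)/L^2,\qquad \Psi'=\partial_j\Psi .$$

The energy absorbed in a fixed number of modulation cycles is proportional to

$$S(\omega)=L^{-2}\sum_{n>0}|\langle n|K|0\rangle|^2\delta(\omega-\omega_n).$$

We characterize it by

$$\chi=2\int\frac{S}{\omega}\,d\omega=L^{-2}\partial_j\langle K\rangle,\qquad A=\sup_{\omega>0}\frac{4}{\omega^4}\int_0^\omega S .$$

Here $\chi$ is a static susceptibility, and $A$ is the smallest coefficient for which the integrated absorption stays below that of a cubic law $A\omega^3$. With $\mu=E_{N+1}-E_N$ and $f=2n-\mu-4j\le2n$, our second result reads as follows.

*For all $L\ge3$, $N$ and $j$ with $\Psi'\ne0$,*

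$$\frac{\Psi'^2}{\pi fA}\ \le\ \omega_A\ \le\ \frac{\sqrt{f\chi/2}}{|\Psi'|},\tag{5}$$

$$\int\frac{S(\omega)}{\omega^3}\,d\omega\ \ge\ \frac{\Psi'^2}{f}.\tag{6}$$

*The same inequalities hold for the rotor model with $\Psi=M$ and $f=2$, and in an arbitrary trap with $f$ given by Eq. (15).*

These bounds belong to the sum-rule tradition of Feynman [17] and Stringari [18], and inverse moments of $S$ are familiar from the fidelity susceptibility [19]. Bounds on the lowest excitation energy, however, only detect the phase mode. Here we pair the modulation with the condensate occupation, whose energy-weighted sum rule we show to be at most $f(\langle N_0\rangle+1)$.

The constant in the upper bound is tight in mean-field theory. Let $\delta=j/j_c-1$. Inserting the static Gutzwiller solution at the tip of the first Mott lobe gives $\omega_A^2\le2(3\sqrt2-4)\delta$ to leading order (see Supplementary Information). The right side is precisely the squared Higgs gap [2,3] used in Ref. [1].

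The true ground state gives a stronger conclusion. At the tip of the lobe it has the static exponents of the three-dimensional XY model, $\beta=0.3487$ and $\alpha=-0.015$ [14,15], which we take from the literature. Hence $\Psi'\propto\delta^{\beta-1}$, while $\chi$ stays bounded because $\alpha<0$. Equation (5) becomes

$$c_1\,\delta^{2\beta}\le\omega_A\le c_2\,\delta^{1-\beta},\qquad 2\beta=0.697,\quad 1-\beta=0.651 .\tag{7}$$

The upper bound uses static input only. The lower bound also assumes $A=O(\delta^{-2})$, the cubic law predicted by theory [4,5] and tested in Ref. [1]. Under that law, the amplitude responds at a non-zero frequency in the superfluid despite its decay into phase modes. The two exponents differ by only $0.046$ and enclose the value $\nu$ expected from dynamic scaling.

Two consequences concern the absorption itself. First, suppose the spectrum lies below a step of height $S_0$ with a cubic foot, $S\le S_0\min\{1,(\omega/\omega_0)^3\}$. The integral in Eq. (6) is then at most $3S_0/2\omega_0^2$, so

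$$\omega_0\le\frac{\sqrt{3fS_0/2}}{|\Psi'|}.$$

An onset of bounded height must therefore soften at least as fast as $\delta^{0.651}$, and the square-root law cannot persist to the critical point. This asymptotic statement does not conflict with the measurement, which used about 190 atoms at $\delta\gtrsim0.1$.

Second, the two sides of Eq. (5) together imply $A\ge|\Psi'|^3/(\pi\sqrt{f^3\chi/2})$, which grows at least as $\delta^{-1.954}$. Static data alone thus force almost the full divergence $\delta^{-2}$ of the cubic law.

In conclusion, the softening of the amplitude response follows from the microscopic Hamiltonian for two-dimensional rotors, and from one exact inequality and the static exponents for the Bose-Hubbard model. Equations (5) and (6) hold at finite size, so they also constrain discrete spectra such as those of Ref. [13] and any spectrum obtained by analytic continuation. Our results are restricted to zero temperature and linear response. They locate the amplitude response, but do not prove that the spectrum has a peak or determine a linewidth. Proving the cubic law, on which the lower bound in Eq. (7) rests, remains open.

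## Methods

**Response of a single bond.** For the rotor model, write $\sigma=\cos\theta$, $s=\sin\theta$, $K_e=\sigma_u\sigma_v+s_us_v$ for the bond $e=\langle uv\rangle$, and $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$. The ground state is unique, and translation invariance gives $R=\sum_eR_e$. Inserting eigenstates shows that

$$R_e(Q)=\int_{-\infty}^{\infty}\cos(Q\tau)\,\langle\sigma_0;K_e(\tau)\rangle\,d\tau=\int_0^\infty e^{-Qt}\,i\langle[\sigma_0(t),K_e]\rangle\,dt ,\tag{8}$$

where $\tau$ is imaginary time and $t$ is real time. We use the first form for nearby bonds and the second for distant ones. Moving between real and imaginary time in this way is familiar from proofs of exponential clustering [27].

**Bound by the transverse correlation.** Slicing imaginary time into steps $\epsilon$ gives a classical ferromagnetic XY model with spatial couplings $\epsilon j$, temporal couplings $1/\epsilon$ and field $\epsilon h$. Its correlations converge to those of the ground state as $\epsilon\to0$ and the time extent then diverges [20]. Classical correlation inequalities therefore carry over.

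We use two of them. Ginibre's inequality [21] states that cosines of integer combinations of the angles have non-negative covariance. The second states that, for non-negative fields along both axes,

$$\langle F;F'\rangle\le0\tag{9}$$

whenever $F$ is a product of first components and $F'$ is a product of second components [22]. Its short proof is recalled in the Supplementary Information.

Following the idea of Ref. [23], we also apply Eq. (9) in the rotated frame $X=(\sigma+s)/\sqrt2$, $Y=(\sigma-s)/\sqrt2$, in which the field is positive along both axes. For space-time points $a,u,v$, it gives $\langle X_a;Y_uY_v\rangle\le0$. Terms odd in $s$ vanish by reflection symmetry, leaving

$$\langle\sigma_a;\sigma_u\sigma_v+s_us_v\rangle\le\langle s_as_u\sigma_v\rangle+\langle s_as_v\sigma_u\rangle .$$

Equation (9) in the original frame gives $\langle s_as_u\sigma_v\rangle\le M\langle s_as_u\rangle$. With $G(u,\tau)=\langle s_0\,s_u(\tau)\rangle\ge0$ and Ginibre's inequality, we obtain

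$$0\le\langle\sigma_0;K_{\langle uv\rangle}(\tau)\rangle\le M\,[G(u,\tau)+G(v,\tau)].\tag{10}$$

**Infrared bound.** Let $g(k,\tau)=\sum_ue^{-ik\cdot u}G(u,\tau)$ and $\chi_\perp(k)=\int g(k,\tau)\,d\tau$. Gaussian domination holds on the even torus for any single-site weight, and hence in a field [24]. It states that

$$\chi_\perp(k)\le\frac1{j\lambda_k}\quad(k\ne0),\qquad\lambda_k=\sum_{i=1}^22(1-\cos k_i).$$

At $k=0$, rotating the field gives $\chi_\perp(0)=M/h\le L^2$.

The function $g(k,\tau)$ is a sum of exponentials $e^{-\omega_n|\tau|}$ with non-negative weights. The first moment of these weights is the double commutator $\langle\sigma_0^2\rangle/2\le1/2$, and their inverse moment is $\chi_\perp(k)/2$. As in Ref. [25], the Cauchy-Schwarz inequality yields

$$0\le g(k,\tau)\le\frac{1}{2\sqrt{j\lambda_k}}\quad(k\neq0),\qquad0\le g(0,\tau)\le\frac L2 .\tag{11}$$

Summing over a box (see Supplementary Information) gives, for all integers $r\ge1$ and all $\tau$,

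$$\sum_{|u|_\infty\le r}G(u,\tau)\le D\,r,\qquad D=6+12/\sqrt{j_-}.\tag{12}$$

**Light cone.** Let $d\ge1$ be the $\ell^\infty$ distance from the origin to the nearer end of $e$. The Lieb-Robinson bound for arbitrary on-site terms and bond terms of norm $j$ [26] reads

$$\|[\sigma_0(t),K_e]\|\le2\sum_mc_m\frac{(2jt)^m}{m!}.$$

Here $c_m$ counts chains of $m$ successively overlapping bonds from the origin to $e$. We have $c_m\le7^m$, and $c_m=0$ for $m<d$. The commutator is therefore at most $2\min\{1,e^{vt-d}\}$, with $v=\max(1,40j_+)$. For $Q\le1$ we use $\min\{1,y\}\le y^{Q/2v}$ in the second form of Eq. (8) and find

$$|R_e(Q)|\le\frac4Q\,e^{-Qd/2v}.\tag{13}$$

**Proof of the softening inequality.** Equation (10) implies $R(0)\ge0$. If $R(0)=0$ there is nothing to prove. Otherwise put $q=\bar\omega/3$, and let $w(Q)$ be the normalized symmetric triangular weight on $[q,3q]$. By the definition of $\omega_A$,

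$$\tfrac12\,\partial_jM\le\sum_e\int w(Q)R_e(Q)\,dQ .$$

We split this sum at the distance $r=\lceil4v\ell/q\rceil\le5v\ell/q$, where $\ell=\ln[e/(Mq)]\ge1$.

For bonds with $d<r$, we use

$$\int w(Q)\cos(Q\tau)\,dQ=\cos(2q\tau)\left[\frac{\sin(q\tau/2)}{q\tau/2}\right]^2 ,$$

whose absolute value has a $\tau$ integral of at most $2\pi/q$. Both ends of these bonds lie in the box $|u|_\infty\le r$, and each site belongs to four bonds. By Eqs. (10) and (12), they contribute at most

$$4M\cdot Dr\cdot\frac{2\pi}{q}\le\frac{40\pi vD\,M\ell}{q^2}.$$

There are at most $32d$ bonds at distance $d$. Using Eq. (13) and $\sum_{d\ge1}de^{-bd}\le b^{-2}$, the bonds with $d\ge r$ contribute at most

$$\frac{128}{q}\,e^{-qr/4v}\sum_{d\ge1}d\,e^{-qd/4v}\le\frac{2048v^2}{q^3}\,e^{-qr/4v}\le\frac{2048\,v^2M}{e\,q^2}.$$

Adding the two parts and using $\ell\le(1+\ln3)\ln[e/(M\bar\omega)]$ proves Eq. (3).

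Finally, set $y=\ln(e/M)\ge1$. Then $\ln[e/(M\bar\omega)]\le y\ln(e/\bar\omega)$, so Eq. (3) gives $-\partial_j\ln y\le C\bar\omega^{-2}\ln(e/\bar\omega)$. Integration yields Eq. (4).

**Sum rule for the condensate.** Consider the Bose-Hubbard model on any finite connected lattice with any trapping potential. Fix a normalized orbital $\varphi_x\ge0$ that does not depend on $j$. Put $b=\sum_x\varphi_xb_x$ and $N_0=b^\dagger b$, and let $\varepsilon_\varphi$ be the mean single-particle energy of the orbital. We have the identity

$$\tfrac12[N_0,[H,N_0]]=b^\dagger[b,[H,b^\dagger]]\,b-\tfrac12\Big(b^{\dagger2}[b,[b,H]]+b^\dagger[b,H]+\mathrm{h.c.}\Big).\tag{14}$$

To verify it, expand $H$ in terms $b^{\dagger p}Zb^{p'}$, where $Z$ contains only orbitals orthogonal to $\varphi$. The left side multiplies such a term by $-(p-p')^2/2$. The right side multiplies it by $pp'-(p^2+p'^2)/2$, which is the same.

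Direct evaluation gives

$$[b,[H,b^\dagger]]=\varepsilon_\varphi+W,\qquad W=2\sum_x\varphi_x^2n_x,\qquad[b,[b,H]]=\sum_x\varphi_x^2b_x^2 .$$

By the Perron-Frobenius theorem, the ground state has positive amplitudes in the occupation basis. Hence $\langle b^{\dagger2}[b,[b,H]]\rangle\ge0$. Furthermore,

$$-\langle b^\dagger[b,H]\rangle=\langle[b,[H,b^\dagger]]\rangle-\langle b(H-E_N)b^\dagger\rangle\le\varepsilon_\varphi+\langle W\rangle-\mu(\langle N_0\rangle+1),$$

because $H\ge E_{N+1}$ on states with $N+1$ atoms. The expectation value of Eq. (14) therefore gives

$$\sum_n\omega_n|\langle n|N_0|0\rangle|^2\le f\,(\langle N_0\rangle+1),\qquad f=\varepsilon_\varphi-\mu+\frac{\langle W\rangle+\langle b^\dagger Wb\rangle}{\langle N_0\rangle+1}.\tag{15}$$

For the uniform orbital on the torus, $\varepsilon_\varphi=-4j$, $\langle W\rangle=2n$ and $\langle b^\dagger Wb\rangle\le2n\langle N_0\rangle$. We may thus take $f=2n-\mu-4j$. The interaction is repulsive, so adding an atom costs at least $-4j$, and $f\le2n$. In a trap, $L^2$ is only a normalization and cancels from the bounds.

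**Proof of the two-sided bound.** For any real function $F$, Eq. (15) and the Cauchy-Schwarz inequality give

$$\Big|\sum_{n>0}\langle0|O|n\rangle\langle n|K|0\rangle F(\omega_n)\Big|^2\le f\Psi^2\int S(\omega)\,\frac{F(\omega)^2}{\omega}\,d\omega .\tag{16}$$

Since $R(0)=2\Psi\Psi'$, the choice $F=2/\omega$ proves Eq. (6).

Next, set $Q=\omega_A$ and $F=2\omega/(\omega^2+Q^2)$. The left side of Eq. (16) is $\Psi^2\Psi'^2$, and $F^2/\omega\le1/(\omega Q^2)$. Thus $\Psi'^2\le f\chi/2Q^2$, which is the upper bound in Eq. (5).

For $F=2/\omega-2\omega/(\omega^2+Q^2)$, the left side is again $\Psi^2\Psi'^2$. Now $F^2/\omega=4Q^4\omega^{-3}(\omega^2+Q^2)^{-2}$ is decreasing. Integration by parts and the definition of $A$ give

$$\int S\,\frac{F^2}{\omega}\,d\omega\le A\int_0^\infty\frac{4Q^4}{(\omega^2+Q^2)^2}\,d\omega=\pi AQ ,$$

which proves the lower bound.

For rotors, $\sum_n\omega_n|\langle n|O|0\rangle|^2=\langle s_0^2\rangle/2L^2\le1/2L^2$ and $R(0)=M'$. The same three choices of $F$ give the stated bounds with $f=2$.

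**Thermodynamic limit.** The upper bound can be used without differentiating an infinite-volume quantity. On the torus, integrate $\omega_A^2\Psi'^2\le n\chi$ over an interval of length $\Delta j$ and use $\int\Psi'^2\,dj\ge(\Delta\Psi)^2/\Delta j$. This gives

$$\inf\omega_A^2\le\frac{n\,\Delta j\;\Delta\langle K\rangle/L^2}{(\Delta\Psi)^2},$$

where the infimum is over the interval and only endpoint values appear on the right. Between detunings $\delta$ and $2\delta$, the static exponents give $\Delta\langle K\rangle/L^2=O(\delta)$ and $\Delta\Psi\propto\delta^\beta$ as $L\to\infty$. Hence $\inf\omega_A=O(\delta^{1-\beta})$.

## Supplementary Information

### Inequality between the two spin components

We recall the duplicate-variable proof of Eq. (9) [22]. Take an independent copy $\tilde\theta$ of the classical model, and at each site define

$$\xi_1=\sigma+\tilde\sigma,\qquad\xi_2=\sigma-\tilde\sigma,\qquad\xi_3=s+\tilde s,\qquad\xi_4=\tilde s-s .$$

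In the exponent of the doubled Boltzmann weight, each bond contributes a positive multiple of $\sum_i\xi_{i,u}\xi_{i,v}$. The two fields multiply $\xi_1$ and $\xi_3$. The weight is therefore a power series in the $\xi$ with non-negative coefficients.

The uniform single-site measure is invariant under exchanging the copies, under $\theta\to-\theta$ in both copies, and under $\theta\to\pi-\theta$ in both copies. These operations reverse the signs of $(\xi_2,\xi_4)$, $(\xi_3,\xi_4)$ and $(\xi_1,\xi_2)$, respectively. A single-site monomial thus integrates to zero unless its four exponents have equal parity. In that case it is non-negative, because $\xi_1\xi_2\xi_3\xi_4=(\sigma^2-\tilde\sigma^2)^2$.

It follows that every polynomial in the $\xi$ with non-negative coefficients has a non-negative expectation value. The product $(F-\tilde F)(\tilde F'-F')$ is such a polynomial, and its expectation value is $-2\langle F;F'\rangle$. This proves Eq. (9). For a field along $\sigma$, the same positivity gives $2\langle s_as_u\rangle=\langle\xi_{3,a}\xi_{3,u}\rangle\ge0$.

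### Transverse correlations in a box

If $r\ge L/2$, the sum in Eq. (12) equals $g(0,\tau)\le L/2\le r$. Otherwise let $B$ be the box $|u|_\infty\le r$, of side $p=2r+1<L$. Each $u\in B$ is the difference of at least $p^2/4$ pairs of points in $B$. Since $G\ge0$,

$$\sum_{u\in B}G(u,\tau)\le\frac{4}{p^2L^2}\sum_k|\hat1_B(k)|^2g(k,\tau),\qquad\hat1_B(k)=\sum_{u\in B}e^{ik\cdot u}.$$

For $k\ne0$, Eq. (11) and $\lambda_k\ge4|k|_\infty^2/\pi^2$ give $g\le\pi/(4\sqrt j\,|k|_\infty)$. We treat three ranges of momenta.

- The term $k=0$ contributes at most $2p^2/L\le2p$.
- For $0<|k|_\infty\le1/p$, we use $|\hat1_B|^2\le p^4$. The shell $|k|_\infty=2\pi m/L$ holds at most $8m$ momenta, and $m\le L/2\pi p$. These terms contribute at most $2p/(\pi\sqrt j)$.
- For $|k|_\infty>1/p$, Parseval's identity $\sum_k|\hat1_B|^2=p^2L^2$ gives at most $\pi p/\sqrt j$.

The total is at most $(2+4/\sqrt j)\,p$, and $p\le3r$ proves Eq. (12).

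### Existence of the two phases

The ground-state energy density is concave in $h$, and $M$ is minus its derivative. All limit points of $M$ as $L\to\infty$ therefore approach a single value $M_0(j)$ as $h\to0$. By Eq. (10), $M_0$ is non-decreasing in $j$.

Summing Eq. (10) over bonds and times gives $\partial_jM\le4M\chi_\perp(0)=4M^2/h$, and hence

$$\frac{h}{M(j)}\ge\frac{h}{M(0)}-4j .$$

At $j=0$ the rotors are independent, and $M/h\to2$ as $h\to0$. Thus $M_0=0$ for $j<1/8$.

Equation (9) in the rotated frame also gives $\langle X_0;Y_0\rangle\le0$, that is, $\langle\sigma_0;\sigma_0\rangle\le\langle s_0^2\rangle$. Therefore $1-M^2\le2\langle s_0^2\rangle$, and Eq. (11) yields

$$M_0^2\ge1-\frac1{\sqrt j}\int\frac{d^2k}{(2\pi)^2}\,\lambda_k^{-1/2}.$$

The integral over the Brillouin zone is finite, so $M_0>0$ for large $j$.

### Equality in mean-field theory

In the Gutzwiller approximation, the tip of the first Mott lobe lies at $4j_c=3-2\sqrt2$ and $\mu=\sqrt2-1$, so $f=\sqrt2$. A product state has $\langle K\rangle/L^2=4\Psi^2$, which gives $\chi=8\Psi\Psi'$. Near the tip, $\Psi\propto(j-j_c)^{1/2}$ and $\Psi/\Psi'=2j_c\delta$. The squared upper bound in Eq. (5) is then

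$$\frac{f\chi}{2\Psi'^2}=8fj_c\,\delta=2(3\sqrt2-4)\,\delta .$$

This equals the leading term of the squared mean-field gap $(3\sqrt2-4)(1+j/j_c)(j/j_c-1)$ [1–3].
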